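\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\base}{\underline{\IR}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\de}[1]{\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}

\title{A short proof of the classification of convex relations
up to infinitary primitive positive definability}
\author{Claude}
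\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Infinitary primitive positive formulas are built from atomic formulas by
existential quantifiers and conjunctions of arbitrary size. Meyer showed that,
over the real numbers with addition, scalar multiplication and constants, they
divide the convex sets into exactly six interdefinability classes. He described
these classes both geometrically and by linear maps.

We give a short proof of the classification, including both descriptions. One
formula yields both planar representatives, one distance function handles the
class of the open interval, and one induction handles the three top classes.
A cycle of inclusions then makes it unnecessary to check that the geometric
conditions are preserved by definitions.
\end{abstract}

\tableofcontents

\section{Introduction}

Which sets can be built from a convex set $S\subseteq\IR^n$ by taking affine
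images, affine preimages and arbitrary intersections? In the language of logic,
this asks for the relations with an infinitary primitive positive definition
from $S$, addition, scalar multiplication and constants.

For instance, an open triangle projects onto an open interval. Preimages of
that interval are open stripes, and suitable intersections of stripes give back
the triangle, or its closure. The closed triangle, on the other hand, never
yields the open one. Meyer \cite{Mey24} proved that every convex set, in any
dimension, is interdefinable with exactly one of
\begin{enumerate}
\item the point $R_1=\{0\}$,
\item the compact interval $R_2=[0,1]$,
\item the open interval $R_3=(0,1)$,
\item the pointed rectangle $R_4=\{(0,0)\}\cup\bigl((-1,1)\times(0,1)\bigr)$,
\item the pointed stripe $R_5=\{(0,0)\}\cup\bigl(\IR\times(0,1)\bigr)$,
\item the ray $R_6=[0,\infty)$.
\end{enumerate}
His proof, the only earlier one we know, goes through about fifty auxiliary
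results. We keep its overall plan and simplify it in four places.
\begin{itemize}
\item The sets $R_4$ and $R_5$ both come from a single formula, which compares
the lengths of two intervals (Lemma~\ref{lem:translates}). It replaces a
five-stage construction for $R_4$ and a separate one for $R_5$
\cite[Lemmas 4.27 and 4.28]{Mey24}.
\item The hardest step, definability from the open interval, takes one
paragraph (Lemma~\ref{lem:lift}). The idea of lifting to the convex hull of a
graph is from \cite[Lemma 5.20]{Mey24}, where it involves a flag of supporting
hyperplanes, $n$ extra coordinates and three cases. We use one extra coordinate
and no flag.
\item Definability from $R_4$, $R_5$ and $R_6$ is a single induction
(Lemma~\ref{lem:glue}). Its step is the common core of
\cite[Lemma 5.9, Theorems 5.24 and 5.25]{Mey24}, written as a sum of two sets.
\item The stability proofs of \cite[Section 6]{Mey24} are not needed. It is
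enough to test five linear maps on two explicit sets each. Up to small changes
these maps are Meyer's \cite[Lemma 7.4]{Mey24}. He applies them after the
classification, remarking that they would also give some of his
non-definability results. Here they separate all six classes.
\end{itemize}
The easy steps (obtaining intervals and the ray, and defining compact sets) are
essentially as in \cite{Mey24}. No result of that paper is assumed. From
convexity we quote only the three textbook facts in Theorem~\ref{thm:textbook}.

Section~\ref{sec:def} fixes the terminology and Section~\ref{sec:results}
states the classification. Sections~\ref{sec:down} to~\ref{sec:non} supply the
three parts of the proof, and Section~\ref{sec:end} puts them together.

\section{General definitions}\label{sec:def}

\subsection{Notions from convex geometry}

We write $\cl S$ for the closure, $\conv S$ for the convex hull, $A+B$ for
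$\{a+b\mid a\in A,\ b\in B\}$, and $|I|\in[0,\infty]$ for the length of an
interval $I$. A \de{subspace} is a linear subspace $V\subseteq\IR^n$, and
$V^\perp$ is its orthogonal complement. We let $\IN=\{0,1,2,\dots\}$.

\begin{thm}\label{thm:textbook}
Let $S\subseteq\IR^n$ be nonempty and convex.
\begin{enumerate}
\item[(a)] The set $\cl S$ is convex, and there is $u\in S$ such that
$(1-y)t+yu\in S$ for all $t\in\cl S$ and $y\in(0,1]$
\cite[Theorems 6.1 and 6.2]{Roc70}.
\item[(b)] For $a\notin S$ there is a nonzero linear function $f$ with
$f\ge f(a)$ on $S$. If $S$ is compact, one can achieve $\min f(S)>f(a)$
\cite[Theorem 11.3 and Corollary 11.4.2]{Roc70}.
\item[(c)] Compact subsets of $\IR^n$ have compact convex hulls
\cite[Theorem 17.2]{Roc70}.
\end{enumerate}
\end{thm}

A point $u$ as in (a) will be called an \de{inner point} of $S$. Every point of
the relative interior is one.

\subsection{Definability and polymorphisms}

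Let $\base$ be the structure on $\IR$ with addition, multiplication by each
real scalar, and all real constants.

\begin{definition}[cf.\ {\cite[Section 6.1.2]{Bod21}}]
\de{Infinitary pp-formulas} arise from true, false and atomic formulas by
substituting variables, by existential quantification, and by conjunctions of
any size with finitely many free variables in total. We write $\gen S$ for the
family of relations that such formulas define in $(\base,S)$. Sets $S$ and $T$
are \de{interdefinable} if $T\in\gen S$ and $S\in\gen T$.
\end{definition}

\begin{definition}
A family $\tau$ of subsets of the spaces $\IR^n$ is \de{stable} if it contains
$\emptyset$ and $\IR$ and is closed under images and preimages under affine
maps and under arbitrary intersections within each $\IR^n$.
\end{definition}

\begin{lemma}\label{lem:stable}
A family $\tau$ is closed under infinitary pp-definitions over $\base$ if and
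only if it is stable.
\end{lemma}
\begin{proof}
Let $\tau$ be stable. It contains $\{0\}$, an affine image of $\IR$. Terms
denote affine functions, so true, false and atomic formulas define affine
preimages of members of $\tau$. Substituting or adding variables takes a
preimage, a conjunction takes an intersection, and a quantifier takes a
projection. Conversely, $f(S)$ is defined by $\exists x\,(x\in S\land f(x)=y)$,
the preimage $f^{-1}(S)$ by $f(x)\in S$, and an intersection by a conjunction.
\end{proof}

So $\gen S$ is the least stable family containing $S$, and $T\in\gen S$ implies
$\gen T\subseteq\gen S$. Stable families contain all affine subspaces and are
closed under sums. The convex sets form a stable family. Finally,
$\gen{(0,1)}$ contains all bounded intervals, because these are intersections
of bounded open intervals. We use these observations without further comment.

\begin{definition}
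A \de{polymorphism} (of $\base$, of countable arity) is a linear map
$\varphi\colon\IR^\IN\to\IR$ with $\varphi(1,1,\dots)=1$. It acts
coordinatewise on sequences in $\IR^n$. It \de{preserves} $S\subseteq\IR^n$ if
it sends every sequence in $S$ to a point of $S$.
\end{definition}

\begin{lemma}\label{lem:preserve}
The sets preserved by a polymorphism $\varphi$ form a stable family.
\end{lemma}
\begin{proof}
For every affine map $f$ we have
$\varphi\bigl((f(p_i))_i\bigr)=f\bigl(\varphi((p_i)_i)\bigr)$. This settles
preimages, and also images, since a sequence in $f(S)$ lifts to a sequence in
$S$. The other conditions are immediate.
\end{proof}

\subsection{Semidents and ray intersections}

Both of the following notions were introduced in \cite{Mey24}.

\begin{definition}
Let $S$ be convex. A \de{semident} of $S$ is a point
$\lambda s+(1-\lambda)t\notin S$ with $s\in S$, $t\in\cl S$ and $0<\lambda<1$.
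The set $S$ has a \de{ray intersection} if, for some vectors $p$ and $v$, the
interval $\{x\in\IR\mid p+xv\in S\}$ is $(0,\infty)$ or $[0,\infty)$.
\end{definition}

Thus $S$ has no ray intersection precisely when every line either lies in $S$
or meets $S$ in a bounded set.

\section{Results overview}\label{sec:results}

\begin{thm}[{\cite[Theorem 3.1]{Mey24}}]\label{thm:main}
A convex set $S\subseteq\IR^n$ is interdefinable with $R_k$ if and only if it
satisfies the $k$-th of the following conditions.
\begin{enumerate}
\item It is empty or an affine subspace.
\item It is the sum of a compact convex set and a subspace, and 1 fails.
\item It is the sum of a bounded convex set and a subspace, has no semident,
and is not closed.
\item It is the sum of a bounded convex set and a subspace, and has a semident.
\item It has no ray intersection and is not the sum of a bounded set and a
subspace.
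\item It has a ray intersection.
\end{enumerate}
Exactly one condition holds; its number is called the \de{class} of $S$. The
family $\gen S$ consists precisely of the convex sets whose class is at most
that of $S$. Every set definable from convex sets is convex.
\end{thm}

The second form of the classification concerns the families
\begin{align*}
\CC_1&=\{\text{affine subspaces and }\emptyset\},\\
\CC_2&=\{B+V\mid B\text{ compact and convex},\ V\text{ a subspace}\},\\
\CC_3&=\{S\in\CC_4\mid S\text{ has no semident}\},\\
\CC_4&=\{B+V\mid B\text{ bounded and convex},\ V\text{ a subspace}\},\\
\CC_5&=\{\text{convex sets with no ray intersection}\},\\
\CC_6&=\{\text{convex sets}\}.
\end{align*}

\begin{thm}[{\cite[Theorem 3.2]{Mey24}}]\label{thm:families}
For a family $\tau$ of convex sets, these statements are equivalent:
\begin{enumerate}
\item $\tau$ is closed under infinitary pp-definitions over $\base$;
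\item $\tau$ is stable;
\item $\tau$ is one of $\CC_1,\dots,\CC_6$;
\item for some set $\Phi$ of polymorphisms, $\tau$ consists of the convex sets
preserved by every member of $\Phi$.
\end{enumerate}
The first two are equivalent for families of arbitrary sets.
\end{thm}

The two lists match as follows. In particular, the class of a convex set is
well defined.

\begin{lemma}\label{lem:chain}
We have $\CC_1\subseteq\dots\subseteq\CC_6$ and $R_k\in\CC_k$. Condition $k$ of
Theorem~\ref{thm:main} says that $k$ is the least index with $S\in\CC_k$.
\end{lemma}
\begin{proof}
Let $S=B+V$ with $B$ bounded and $V$ a subspace. The orthogonal projection of
$B$ to $V^\perp$ is $S\cap V^\perp$, so
\begin{equation}\label{eq:base}
S=(S\cap V^\perp)+V\qquad\text{and}\qquad S\cap V^\perp\text{ is bounded}.
\end{equation}
Hence $B$ can be taken convex if $S$ is convex, and also compact if $S$ is
closed. As compact plus closed is closed, $\CC_2$ consists of the closed
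members of $\CC_4$. These have no semident. If a line meets $B+V$ in an
unbounded set, then projecting to $V^\perp$ shows that its direction is in $V$,
so the line lies in $B+V$. Thus $\CC_4\subseteq\CC_5$. The rest can be read off
from the definitions.
\end{proof}

\subsection{Examples}

\begin{example}
An open triangle together with one vertex has class 4: the midpoints of the two
adjacent edges are semidents.
\end{example}

\begin{example}[cf.\ {\cite[Section 3.1]{Mey24}}]\label{ex:stadium}
Take the convex hull of two distinct closed unit discs in the plane, and remove
a point $a$ where a straight edge meets an arc. Since $a$ is extreme, the
remaining set has class 3. No line through $a$ misses it, so it is not an
intersection of open stripes. This is the reason for the extra coordinate in
Lemma~\ref{lem:lift}.
\end{example}

\subsection{Overview of the proof}

We prove three statements. A set of class $k$ defines $R_k$
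(Theorem~\ref{thm:down}). The set $R_k$ defines every member of $\CC_k$
(Theorem~\ref{thm:up}). For $k\le5$, some polymorphism preserves $R_k$ but not
$R_{k+1}$ (Lemma~\ref{lem:maps}). Both theorems above follow formally from
these.

\section{Defining the representatives}\label{sec:down}

\subsection{Geometric considerations}

We need just one fact about unbounded sets. Its proof is the standard recession
cone argument; compare \cite[Section 8]{Roc70} and \cite[Section 4.1]{Mey24}.

\begin{lemma}\label{lem:recession}
Let $S\in\CC_5$ be nonempty, with inner point $u$. There are a compact set $K$
and a subspace $V$ such that $\cl S=K+V$ and $u+V\subseteq S$.
\end{lemma}
\begin{proof}
Translate so that $u=0$, and consider the convex cone
$V=\{v\mid \lambda v\in\cl S\text{ for all }\lambda\ge0\}$. For $v\in V$ and
$\lambda\ge0$, the midpoint $\lambda v$ of $u$ and $2\lambda v$ lies in $S$. As
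there is no ray intersection, $\IR v\subseteq S$. So $V$ is a subspace
contained in $S$. For $t\in\cl S$ and $v\in V$ we have
$t+v=\lim_{\eps\downarrow0}\bigl((1-\eps)t+\eps(v/\eps)\bigr)\in\cl S$. Hence
$\cl S=K+V$ with $K=\cl S\cap V^\perp$, a closed convex set containing $0$.

If $K$ were unbounded, we could choose $x_i\in K$ with $\|x_i\|\to\infty$ and
$x_i/\|x_i\|\to v$. Then $\lambda v=\lim_i\lambda x_i/\|x_i\|\in K$ for all
$\lambda\ge0$, and the unit vector $v$ would lie in $V\cap V^\perp$.
\end{proof}

\subsection{Defining the open interval}

\begin{lemma}\label{lem:open}
If $S$ is convex and not closed, then $(0,1)\in\gen S$.
\end{lemma}
\begin{proof}
Take $t\in\cl S\setminus S$ and an inner point $u$. The interval
$I=\{x\mid(1-x)t+xu\in S\}$ contains $(0,1]$ but not $0$. So
$I\cap(1-I)=(0,1)$.
\end{proof}

\subsection{Defining the pointed rectangle and the pointed stripe}

A bounded nonempty interval cannot be shifted inside itself, but it can be
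shifted inside any longer interval. The next lemma turns this into a formula.

\begin{lemma}\label{lem:translates}
Let $S\subseteq\IR^n$ be convex, $s\in S$ and $v\in\IR^n$. Suppose that the
intervals
\[
I=\{x\mid s+xv\in S\}\qquad\text{and}\qquad J=\{x\mid s+xv\in\cl S\}
\]
satisfy $|I|<|J|$. Then $R_4\in\gen S$. If moreover $J=\IR$, then
$R_5\in\gen S$.
\end{lemma}
\begin{proof}
The interval $I$ is nonempty and bounded. Since $I\ne J$, the set $S$ is not
closed, so $\gen S$ contains all bounded intervals by Lemma~\ref{lem:open}.
Choose an inner point $u$ and put
\[
I_y=\{x\mid (1-y)s+yu+xv\in S\}.
\]
Then $I_0=I$. For $0<y<1$ we have $I_y\supseteq(1-y)J$, because
$(1-y)(s+xv)+yu\in S$ for all $x\in J$.
\[
\begin{tikzpicture}
\fill[gray!20] (0,0)--(7,0)--(0,2.2)--cycle;
\draw[dashed] (0,0)--(7,0);
\draw[very thick] (0,0)--(1.5,0);
\draw[very thick] (0.4,0.5)--(1.9,0.5);
\draw[very thick] (2.5,0.5)--(4,0.5);
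\fill (0,2.2) circle (1.5pt) node[left]{$u$};
\fill (0,0) circle (1.5pt) node[left]{$s$};
\node[below] at (0.75,0) {$I$};
\node[below] at (4.5,0) {$J$};
\node[above] at (1.15,0.5) {\small $z+I$};
\node[above] at (3.25,0.5) {\small $z+x+I$};
\end{tikzpicture}
\]
Consider the set
\[
Q=\Bigl\{(x,y)\Bigm| y\in[0,1)\ \land\ \exists z\bigwedge_{p\in I}
\bigl(z+p\in I_y\ \land\ z+x+p\in I_y\bigr)\Bigr\}.
\]
Each condition involving $I_y$ says that an affine function of $(x,y,z)$ takes
its value in $S$, so $Q\in\gen S$.

The formula asks for two translates of $I$ inside $I_y$ that differ by $x$. For
$y=0$ this holds exactly when $x=0$, as both $z$ and $z+x$ must vanish. For
$0<y<1$ it holds whenever
\[
|x|+|I|<(1-y)|J|.
\]
If $J=\IR$, this gives $Q=R_5$. In any case, choose $\eps\in(0,1)$ with
$\eps+|I|<(1-\eps)|J|$. Then
$R_4=\{(x,y)\in(-1,1)\times[0,1)\mid(\eps x,\eps y)\in Q\}$.
\end{proof}

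\begin{thm}\label{thm:down}
If $S$ has class $k$, then $R_k\in\gen S$.
\end{thm}
\begin{proof}
The case $k=1$ is trivial, and $k=3$ is Lemma~\ref{lem:open}.

For $k=2$, some line through two points of $S$ does not lie in $S$. As $S$ is
closed and in $\CC_5$, this line meets $S$ in an affine copy of $[0,1]$.

For $k=4$, take a semident $\lambda s+(1-\lambda)t$ and put $v=t-s$ in
Lemma~\ref{lem:translates}. The interval $I$ contains $0$ but not $1-\lambda$,
so it is bounded (as $S\in\CC_5$) and $\sup I<1$. Since $J\supseteq I\cup\{1\}$,
we get $|I|<|J|$.

For $k=5$, write $\cl S=K+V$ by Lemma~\ref{lem:recession}. If $S+V\subseteq S$,
then $S=(S\cap V^\perp)+V$ would lie in $\CC_4$, since $\cl S\cap V^\perp$ is
bounded. So $s+v\notin S$ for some $s\in S$ and $v\in V$. For this pair $I$ is
bounded and $J=\IR$, and Lemma~\ref{lem:translates} applies.

For $k=6$, one of $[0,\infty)$ and $(0,\infty)$ is an affine preimage of $S$,
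and $[0,\infty)=\bigcap_{\eps>0}(-\eps,\infty)$.
\end{proof}

\section{Defining arbitrary convex sets}\label{sec:up}

To show that a stable family contains $S$, we may assume $S\neq\emptyset$. It
suffices to find, for each $a\notin S$, a member $S_a$ of the family with
$S\subseteq S_a$ and $a\notin S_a$, since then $S=\bigcap_a S_a$. While looking
for $S_a$ we are free to change affine coordinates.

\subsection{Definitions from the intervals}

\begin{lemma}\label{lem:compact}
Every compact convex set $S$ lies in $\gen{[0,1]}$.
\end{lemma}
\begin{proof}
For $a\notin S$, shift and scale the function from
Theorem~\ref{thm:textbook}(b) to an affine function $f$ with
$f(S)\subseteq[0,1]$ and $f(a)<0$. Take $S_a=f^{-1}([0,1])$.
\end{proof}

\begin{lemma}\label{lem:lift}
Every bounded convex set $S$ with no semident lies in $\gen{(0,1)}$.
\end{lemma}
\begin{proof}
The family $\gen{(0,1)}$ contains $[0,1]$, and so all compact convex sets by
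Lemma~\ref{lem:compact}. Put $K=\cl S$. For $a\notin K$ take $S_a=K$. For
$a\in K\setminus S$, translate so that $a=0$ and let
\[
L=\{v\mid \eps v\in K\text{ and }-\eps v\in K\text{ for some }\eps>0\}.
\]
This is a subspace because $K$ is convex and contains $0$. It is disjoint from
$S$: if $s\in S\cap L$, then $0$ would be a semident, lying between $s$ and
$-\eps s\in K$. The set
\[
T=\conv\{(x,\dist(x,L))\mid x\in K\}\subseteq\IR^{n+1}
\]
is compact by Theorem~\ref{thm:textbook}(c). Fix $M>\max_{x\in K}\dist(x,L)$
and put
\[
S_a=\{x\mid\exists y\,\bigl(y\in(0,M)\land(x,y)\in T\bigr)\}\in\gen{(0,1)}.
\]
Every $s\in S$ lies in $S_a$, with witness $y=\dist(s,L)>0$. Now suppose
$(0,y)\in T$. Then $0=\sum_i\lambda_ix_i$ and $y=\sum_i\lambda_i\dist(x_i,L)$
for some $x_i\in K$ and positive $\lambda_i$ with sum $1$. Both $\lambda_ix_i$
and $-\lambda_ix_i=\sum_{j\ne i}\lambda_jx_j$ lie in $K$, since $K$ is convex
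and contains $0$. So every $x_i$ is in $L$, and $y=0$. Hence $0\notin S_a$.
\end{proof}

The upper boundary of $T$ is the concave envelope of $\dist(\cdot,L)$ on $K$.
Detecting extreme points by such envelopes is a classical device of Choquet
theory, due to Herv\'e; see \cite[Section I.4]{Alf71}.

\subsection{Definitions from the pointed sets and the ray}

The next proof descends through supporting hyperplanes, as in the lexicographic
description of semispaces \cite{Ham55,Kle56}.

\begin{lemma}\label{lem:glue}
Let $S\subseteq\IR^n$ be convex and $P=\{(0,0)\}\cup(X\times Y)$. Then
$S\in\gen P$ in each of these situations:
\begin{enumerate}
\item[(i)] $X=(-1,1)$, $Y=(0,1)$, and $S$ is bounded;
\item[(ii)] $X=\IR$, $Y=(0,1)$, and $S$ has no ray intersection;
\item[(iii)] $X=\IR$ and $Y=(0,\infty)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $n$. Let $a\notin S$. By Theorem~\ref{thm:textbook}(b) we
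can choose coordinates in which $a=0$ and $x_n\ge0$ on $S$. In situation (ii)
the function $x_n$ is bounded on $S$: it is nonnegative on $\cl S=K+V$
(Lemma~\ref{lem:recession}), so it vanishes on $V$. In all three situations we
may therefore scale $S$ by a small positive factor so that
\begin{equation}\label{eq:scale}
s_n\in\{0\}\cup Y\quad\text{and}\quad s_i-s_i'\in X
\qquad\text{for all }s,s'\in S\text{ and }i<n.
\end{equation}
Let $H=\{s\in S\mid s_n=0\}$. If $H$ is empty, which is always the case for
$n=1$, take $S_a=\{x\mid(\frac12,x_n)\in P\}=\{x\mid x_n\in Y\}$.

Otherwise $n\ge2$. The set $H$ is a copy of a convex subset of $\IR^{n-1}$ that
inherits the hypothesis on $S$, so $H\in\gen P$ by induction. Also
\[
P_n=\Bigl\{x\in\IR^n\Bigm|\bigwedge_{i<n}(x_i,x_n)\in P\Bigr\}
=\{0\}\cup(X^{n-1}\times Y)
\]
lies in $\gen P$. Take $S_a=H+P_n$. Its points with $x_n=0$ are exactly those
of $H$, so $0\notin S_a$. For $s\in S\setminus H$ and any $s'\in H$ we have
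$s-s'\in P_n$ by \eqref{eq:scale}. Hence $S\subseteq S_a$.
\end{proof}

\begin{thm}\label{thm:up}
For every $k$ we have $\CC_k\subseteq\gen{R_k}$.
\end{thm}
\begin{proof}
The case $k=1$ is trivial. For $k\in\{2,3,4\}$ and $S\in\CC_k$, it suffices by
\eqref{eq:base} to define the bounded convex set $B=S\cap V^\perp$. This set is
compact if $S$ is closed. A semident of $B$ lies in $V^\perp$ and is therefore
a semident of $S$. So Lemmas~\ref{lem:compact}, \ref{lem:lift} and
\ref{lem:glue}(i) apply for $k=2,3,4$ respectively.

The case $k=5$ is Lemma~\ref{lem:glue}(ii). The case $k=6$ follows from
Lemma~\ref{lem:glue}(iii) and
\[
\{(0,0)\}\cup\bigl(\IR\times(0,\infty)\bigr)
=\Bigl\{(x,y)\Bigm|\exists z\bigwedge_{c\in\IR}c^2y+cx+z\ge0\Bigr\}
\in\gen{R_6}.
\]
Indeed, $c\mapsto c^2y+cx$ is bounded below exactly when $y>0$ or $x=y=0$.
\end{proof}

\section{Non-definability}\label{sec:non}

\begin{lemma}[cf.\ {\cite[Lemma 7.4]{Mey24}}]\label{lem:maps}
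For each $k\le5$, some polymorphism $\varphi_k$ preserves $R_k$ but not
$R_{k+1}$.
\end{lemma}
\begin{proof}
Let $\Lim x$ be the limit of a bounded sequence $x$ along a fixed free
ultrafilter on $\IN$. It is linear in $x$ and lies between $\liminf x$ and
$\limsup x$. Define $\varphi_k$ on bounded sequences by the second column of
the table. Extend it linearly to $\IR^\IN$ so that the unbounded sequence
$(0,1,2,\dots)$ is sent to $-1$. This gives a polymorphism. The other columns
show a sequence $p$ in $R_{k+1}$ with $\varphi_k(p)\notin R_{k+1}$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
k&\varphi_k(x)&p_0&p_i\ (i\ge1)&\varphi_k(p)\\\hline
1&2x_0-x_1&0&1&-1\\
2&\Lim x&\frac12&\frac1{i+2}&0\\
3&\frac12x_0+\frac12\Lim x&(0,0)&(\frac12,\frac1{i+2})&(\frac14,0)\\
4&x_0&(0,0)&(i,\frac12)&(-1,0)\\
5&\sum_{i\ge0}2^{-i-1}x_i&0&i&-1
\end{array}
\]
For $k\le4$ the set $R_k$ is bounded, and the formula for $\varphi_k$ shows at
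once that it is preserved. A sequence in $R_5$ is either constantly $(0,0)$, or
its second coordinates lie in $[0,1)$ and are not all zero. In the latter case
$\varphi_5$ sends these coordinates into $(0,1)$. So $\varphi_5$ preserves
$R_5$.
\end{proof}

\section{Detailed results and corollaries}\label{sec:end}

\subsection{Characterisations of the equivalence classes}

For $k\le5$ let $\PP_k$ be the family of convex sets preserved by $\varphi_k$,
and let $\PP_6=\CC_6$. These families are stable by Lemma~\ref{lem:preserve}.

\begin{thm}\label{thm:cycle}
For every $k$ we have $\CC_k=\gen{R_k}=\PP_k$.
\end{thm}
\begin{proof}
Theorem~\ref{thm:up} and $R_k\in\PP_k$ give
$\CC_k\subseteq\gen{R_k}\subseteq\PP_k$. If some $S\in\PP_k$ had class $j>k$,
then Theorems~\ref{thm:up} and~\ref{thm:down} would give
\[
R_{k+1}\in\CC_j\subseteq\gen{R_j}\subseteq\gen S\subseteq\PP_k,
\]
contrary to Lemma~\ref{lem:maps}. So $\PP_k\subseteq\CC_k$.
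\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:chain}, $S$ has exactly one class $k$. By
Theorems~\ref{thm:down} and~\ref{thm:cycle}, $\gen S=\gen{R_k}=\CC_k$, and this
is the family of convex sets of class at most $k$. The six families are
distinct, as $R_{j+1}\in\CC_{j+1}\setminus\PP_j$ for $j\le5$. So $S$ is
interdefinable with $R_k$ and with no other representative. The last assertion
holds because the convex sets form a stable family.
\end{proof}

\subsection{Geometric descriptions and polymorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
Statements 1 and 2 are equivalent for arbitrary families by
Lemma~\ref{lem:stable}. If $\tau$ is stable, choose $S\in\tau$ of maximal class
$k$. Then $\CC_k=\gen S\subseteq\tau\subseteq\CC_k$, so 2 implies 3. By
Theorem~\ref{thm:cycle}, 3 implies 4, with $\Phi=\{\varphi_k\}$ for $k\le5$ and
$\Phi=\emptyset$ for $k=6$. Lemma~\ref{lem:preserve} shows that 4 implies 2.
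\end{proof}

This completes the proof of the classification. We close with an optional
variant.

\begin{rem}
For Theorem~\ref{thm:main} alone, the ultrafilter and the linear extensions can
be avoided. Since $R_{k+1}\notin\CC_k$ by inspection, it is enough to check
directly that $\CC_2,\dots,\CC_5$ are stable, as $\CC_1$ and $\CC_6$ clearly
are.

Call a line \emph{long} for a convex set $S$ if it meets $S$ in an unbounded
set. Then $S\in\CC_5$ means that $S$ contains its long lines. By
Lemma~\ref{lem:recession}, $S\in\CC_4$ means that $S+\IR v=S$ for the direction
$v$ of every long line. These two conditions pass to intersections and affine
preimages, and so do closedness and the absence of semidents.

Now let $f$ be affine. If $S=B+V\in\CC_4$, then $f(S)\in\CC_4$, and
$f(\cl S)=f(\cl B+V)$ is closed and hence equals $\cl{f(S)}$. So $f(S)$ is
closed if $S$ is, and a semident of $f(S)$ lifts to one of $S$. Finally, let
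$S\in\CC_5$ and let $g$ be a long line for $f(S)$. Apply
Lemma~\ref{lem:recession} to $S'=S\cap f^{-1}(g)\in\CC_5$. Being unbounded on
$S'$, the map $f$ is not constant on $u+V\subseteq S'$. Hence
$g=f(u+V)\subseteq f(S)$.
\end{rem}

\end{document}
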